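\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ha}{\mathcal{H}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title[Nonnegative kernels without Ahlfors regularity]{Nonnegative kernels and $1$-rectifiability in Carnot groups, without Ahlfors regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

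\begin{document}

\begin{abstract}
We prove that a set of finite length in the Heisenberg group is rectifiable if and only if the integral over it of the nonnegative kernel $z^2/\|(x,y,z)\|^5$ is finite almost everywhere. No Ahlfors regularity is assumed, and the underlying inequality holds for every finite measure with compact support. We also determine the Carnot groups in which a nonnegative homogeneous kernel characterizes $1$-rectifiability, or uniform $1$-rectifiability: they are those in which no two independent horizontal vectors commute. In all other Carnot groups it suffices to add the horizontal Riesz kernel. Along the way we extend David's theorem on singular integrals on regular curves to every Carnot group.
\end{abstract}

\maketitle

\section{Introduction}

In the plane, the Cauchy transform detects rectifiability at two levels. Call a closed set $E$ in a metric space \emph{$1$-regular} if $\ha(E\cap B(p,r))\asymp r$ for $p\in E$ and $0<r\le\diam E$, and a \emph{regular curve} if it is also connected. By theorems of David \cite{D} and of Mattila, Melnikov and Verdera \cite{MMV}, the Cauchy transform is bounded on a $1$-regular set exactly when the set lies in a regular curve. The second level concerns arbitrary sets of finite length. There boundedness still forces rectifiability, by the curvature theorem of David and L\'eger \cite{Le}.

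The Cauchy kernel is odd. Chousionis and Li \cite{CL} discovered that in the Heisenberg group $\He$ no cancellation is needed. Here $\He$ is $\R^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+(xy'-yx')/2),$$
and their kernels belong to the family
$$K_\alpha(x,y,z)=\frac{|z|^{\alpha/2}}{N(x,y,z)^{\alpha+1}},\qquad N(x,y,z)=((x^2+y^2)^2+z^2)^{1/4}.$$
They proved that $K_8$ is bounded on regular curves, and that a $1$-regular set on which $K_2$ is bounded lies in a regular curve. They asked whether one exponent can serve for both. F\"assler and Orponen \cite{FO} lowered $8$ to $4$, and Chousionis, Li and Zhang \cite{CLZ} raised $2$ to $4$. Zhang \cite{Zh} showed that boundedness fails on some regular curve for every $\alpha<4$. All of these results concern $1$-regular subsets of $\He$. We remove the regularity, and we treat all Carnot groups.

Let $\G=V_1\oplus V_2\oplus\cdots$ be a Carnot group in exponential coordinates $p=(p_1,p_2,\dots)$, with dilations $\delta_rp=(rp_1,r^2p_2,\dots)$. By Hebisch and Sikora \cite{HS}, there is a scalar product with orthogonal layers such that the equation $\sum_j|p_j|^2/\|p\|^{2j}=1$ defines a subadditive homogeneous norm, smooth away from $0$. We use the distance $d(p,q)=\|p^{-1}q\|$ and put
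$$\omega(p)=\Big(\sum_{j\ge2}\frac{|p_j|^2}{\|p\|^{2j}}\Big)^{1/2},\qquad K(p)=\frac{\omega(p)^2}{\|p\|},\qquad \omega(0)=K(0)=0.$$
In $\He$ we have $K\asymp K_4$. For a kernel $k$ and a measure $\nu$ let
$$T_{k,\ve}\nu(p)=\int_{d(p,q)>\ve}k(p^{-1}q)\,d\nu(q),\qquad T_{k,*}\nu=\sup_{\ve>0}|T_{k,\ve}\nu|.$$
We say that $k$ is \emph{bounded in $L^2(\mu)$} if the operators $f\mapsto T_{k,\ve}(f\mu)$ are uniformly bounded there, and we write $L^2(E)$ when $\mu=\ha|_E$. The potential, energy and upper density of $\mu$ are
$$K\mu(p)=\int K(p^{-1}q)\,d\mu(q),\quad \cE(\mu)=\int K\mu\,d\mu,\quad \Theta^*(\mu,p)=\limsup_{r\to0}\frac{\mu(B(p,r))}{r}.$$
A \emph{curve} is a Lipschitz image of $[0,1]$. A measure is \emph{rectifiable} if it is carried by countably many curves, and a set $E$ is rectifiable if $\ha|_E$ is.

A \emph{horizontal plane} is a two-dimensional subspace $P\subset V_1$ with $[P,P]=0$. There are none in $\He$, in any nonabelian Carnot group with two generators, or in any nonabelian free Carnot group. The higher Heisenberg groups do contain horizontal planes.

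\begin{thm}\label{main}
Suppose that $\G$ has no horizontal plane.
\begin{enumerate}
\item A finite Borel measure $\mu\ll\ha$ is rectifiable if and only if $\Theta^*(\mu,p)>0$ and $K\mu(p)<\infty$ for $\mu$-a.e.\ $p$. These conditions are sufficient even without absolute continuity.
\item A Borel set $E$ with $\ha(E)<\infty$ is rectifiable if and only if
$$\int_EK(p^{-1}q)\,d\ha(q)<\infty\quad\text{for $\ha$-a.e.\ }p\in E.$$
In particular, $E$ is rectifiable if $K$ is bounded in $L^2(E)$.
\item A $1$-regular set $E$ lies in a regular curve if and only if $K$ is bounded in $L^2(E)$.
\end{enumerate}
If $\G$ has a horizontal plane, then each of (2) and (3) fails for every nonnegative $-1$-homogeneous Borel kernel in place of $K$.
\end{thm}

For $\G=\He$, part (3) is the result of \cite{FO,CLZ}. The density condition in (1) cannot be dropped, since Haar measure on a ball has bounded potential when $\G\ne\R$.

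Both directions of Theorem \ref{main} come from stronger statements. Call $k\in C^2(\G\setminus\{0\})$ \emph{admissible} if the functions $r\,k\circ\delta_r$, $r>0$, are bounded in $C^2(\{1/2\le\|p\|\le2\})$, and
\begin{equation}\label{odd}
k(v)+k(-v)=0\qquad\text{for all }v\in V_1\setminus\{0\}.
\end{equation}
The kernel $K$ is admissible, and so are the components of the horizontal Riesz kernel $\cR(p)=p_1/\|p\|^2$.

\begin{thm}\label{neces}
Let $k$ be an admissible kernel on any Carnot group. For every regular curve $\Gamma$ and $1<\mathsf p<\infty$, the operator $f\mapsto T_{k,*}(f\ha|_\Gamma)$ is bounded in $L^{\mathsf p}(\Gamma)$. For every finite measure $\nu$, we have $T_{k,*}\nu<\infty$ at $\ha$-almost every point of every curve.
\end{thm}

This contains the theorems of \cite{FO} on odd kernels, horizontally odd kernels and $K_4$ on regular curves in $\He$. If $k$ is $-1$-homogeneous and $|v|=1$, the symmetric part of $k$ on the horizontal line $\R v$ is $(k(v)+k(-v))/(2|s-t|)$, so \eqref{odd} is necessary. Thus \emph{a $-1$-homogeneous $C^2$ kernel is bounded on all regular curves if and only if it is bounded on all horizontal lines}. This answers \cite[Question 1]{FO} in every Carnot group. In that generality, Chousionis, Li and Zimmerman had treated one nonnegative kernel with a large exponent \cite{CLZi1}, and general kernels on $C^{1,\alpha}$ curves \cite{CLZi2}.

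The converse direction rests on an inequality with no density or growth hypothesis.

\begin{thm}\label{suff}
Suppose that $\G$ has no horizontal plane. If $\mu$ is a finite Borel measure with $\diam\spt\mu\le R<\infty$, then there is a curve $\Gamma$ such that
$$\ha(\Gamma)\le CR\qquad\text{and}\qquad\mu(\G\setminus\Gamma)^2\le CR\,\cE(\mu).$$
The constant $C$ depends only on $\G$.
\end{thm}

The reason is that, without horizontal planes, three points with nearly horizontal differences are nearly collinear. Inside a horizontal plane $K$ vanishes, and $\cR$ supplies the missing information.

\begin{thm}\label{all}
Let $\G$ be any Carnot group. A $1$-regular set $E$ lies in a regular curve if and only if $K$ and $\cR$ are bounded in $L^2(E)$. A Borel set with finite $\ha$ measure is rectifiable if and only if it is, up to a null set, a countable union of Borel sets on which $K$ and $\cR$ are bounded in $L^2$.
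\end{thm}

Our last result, together with \cite{Zh}, shows that $4$ is the only exponent that answers the question of Chousionis and Li.

\begin{thm}\label{example}
There is a compact, $1$-regular, purely unrectifiable set $E\subset\He$ such that $K_\alpha$ is bounded in $L^2(E)$ for every $\alpha>4$.
\end{thm}

The proofs borrow from several sources. Theorem \ref{neces} combines a quasiorthogonality argument in the spirit of Tolsa \cite{T} with David's big pieces method \cite{D}, which is also used in \cite{FO}. We work on the parameter line, so no extension theorem for intrinsic graphs is needed. Theorem \ref{suff} is modelled on the Euclidean Reifenberg theorem for measures of Edelen, Naber and Valtorta \cite{ENV}, and is related to Hahlomaa's metric version of the David--L\'eger theorem \cite{Ha}. Its proof applies a variant of Jones's traveling salesman construction \cite{J} to random nets. The Hebisch--Sikora norm and a separate treatment of the layers are central to Li's stratified $\beta$-numbers \cite{Li}, which Badger, Li and Zimmerman \cite{BLZ} used to identify rectifiable measures.

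\section{Preliminaries}

Implicit constants may depend on $\G$, and on the kernel and the regularity constants under discussion. Balls are open. Since $d$ is comparable to the Carnot--Carath\'eodory distance, $\G$ is complete, doubling and quasiconvex. A continuum $\Gamma$ with $\ha(\Gamma)<\infty$ is arcwise connected and is the image of a $2\ha(\Gamma)$-Lipschitz map on $[0,1]$. For a finite Borel measure $\mu$, a Borel set $Z$ and $t>0$, we have \cite[2.10.19]{Fe}
\begin{equation}\label{dens}
\begin{aligned}
\Theta^*(\mu,\cdot)>t\text{ on }Z\ &\Longrightarrow\ t\,\ha(Z)\lesssim\mu(\G),\\
\Theta^*(\mu,\cdot)<t\text{ on }Z\ &\Longrightarrow\ \mu(Z)\lesssim t\,\ha(Z).
\end{aligned}
\end{equation}
In particular, a measure carried by a set of $\sigma$-finite $\ha$ measure has positive upper density almost everywhere.

Write $\pi p=p_1$ and $\omega(p,q)=\omega(p^{-1}q)=\omega(q,p)$. The definition of the norm gives
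\begin{equation}\label{pyth}
|\pi p-\pi q|^2=(1-\omega(p,q)^2)\,d(p,q)^2 .
\end{equation}
Multiplication on either side by an element $u$ with $\|u\|\le1/2$ moves a point of the unit sphere by $O(\|u\|)$ in the Euclidean distance. By scaling, an admissible kernel satisfies $|k(p)|\lesssim1/\|p\|$, and for $d(q,q')\le d(p,q)/2$,
\begin{gather}
|k(p^{-1}q)-k(p^{-1}q')|+|k(q^{-1}p)-k(q'^{-1}p)|\lesssim \frac{d(q,q')}{d(p,q)^2},\label{cz}\\
|\omega(p,q)-\omega(p,q')|\lesssim \frac{d(q,q')}{d(p,q)}.\label{omlip}
\end{gather}

Let $\Delta(a,b,c)=|(\pi b-\pi a)\wedge(\pi c-\pi a)|$, twice the area of the projected triangle. The next lemma extends the $NH^2$ triangle inequality of \cite{CL}.

\begin{lemma}\label{area}
If $\G$ has no horizontal plane, then
$$\Delta(a,b,c)\lesssim\max\{\omega(a,b),\omega(b,c),\omega(a,c)\}\,(\diam\{a,b,c\})^2.$$
\end{lemma}

\begin{proof}
Let $u=a^{-1}b$ and $v=b^{-1}c$. By the Baker--Campbell--Hausdorff formula, $\frac12[u_1,v_1]=(uv)_2-u_2-v_2$. Also $|p_2|\le\omega(p)\|p\|^2$ for every $p$. Finally $|u_1\wedge v_1|\lesssim|[u_1,v_1]|$, by compactness of the set of orthonormal pairs in $V_1$.
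\end{proof}

\begin{lemma}\label{chart}
Let $Z\subset\G$ be finite with diameter $D>0$. Suppose that $\omega(a,b)\le\eta$ and $\Delta(a,b,c)\le\eta D^2$ for all $a,b,c\in Z$. Then there is a $1$-Lipschitz function $h:\G\to\R$ with
$$d(a,b)^2\le|h(a)-h(b)|^2+17\eta^2D^2,\qquad a,b\in Z.$$
\end{lemma}

\begin{proof}
If $\eta>1/2$, take $h=0$. Otherwise pick $p,q\in Z$ with $d(p,q)=D$. By \eqref{pyth}, $|\pi p-\pi q|\ge D/2$, so $\pi Z$ lies within $2\eta D$ of the line through $\pi p$ and $\pi q$. Let $h(a)$ be the coordinate of $\pi a$ along this line, and use \eqref{pyth} again.
\end{proof}

\section{Necessary conditions}

We first expand the endpoint of a curve about that of a horizontal segment. Let $\mathcal D_i$ be the family of dyadic subintervals of $[0,1]$ of length $2^{-i}$. For bounded $f$ on $[0,1]$ put
$$\cN(f)=\sum_{i\ge0}\Big(\sum_{J\in\mathcal D_i}\Big|\int_Jf\Big|^2\Big)^{1/2}\lesssim\|f\|_\infty .$$

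\begin{lemma}\label{linear}
Let $F$ have $C^2$ norm at most $1$ on the closed unit ball of $\G$. There are finitely many functions $\Lambda_\alpha$ from the closed unit ball of $V_1$ to $V_1^*$, with supremum and Lipschitz norms $O(1)$, such that the following holds. If $g:[0,1]\to\G$ is $1$-Lipschitz, $g(0)=0$, $m\in V_1$, $|m|\le1$ and $f=(\pi g)'-m$, then
$$F(g(1))=F(m)+\sum_\alpha\Lambda_\alpha(m)\int_0^1u^\alpha f(u)\,du+O(\cN(f)^2).$$
Here $\alpha$ runs over the nonnegative integers less than the step of $\G$.
\end{lemma}

\begin{proof}
We need three properties of $\cN$. First, $|\int_0^uf|\le\cN(f)$, by the binary expansion of $u$. Second, for Lipschitz $\phi$, integration by parts gives
$$\Big|\int_J\phi f\Big|\le\|\phi\|_\infty\Big|\int_Jf\Big|+2|J|\,\|\phi'\|_\infty\,\cN(f),$$
so $\cN(\phi f)\lesssim(\|\phi\|_\infty+\|\phi'\|_\infty)\cN(f)$. Third, if $J_-,J_+$ are the halves of a dyadic interval $J$, then
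$$\Big|\iint_{u<v}f(u)\tilde f(v)\,du\,dv\Big|=\Big|\sum_J\int_{J_-}f\int_{J_+}\tilde f\Big|\le\cN(f)\cN(\tilde f).$$

Represent the Lie algebra faithfully by strictly upper triangular matrices. Lipschitz curves are horizontal, so $(e^g)'=e^g(m+f)$ almost everywhere. Hence $\zeta(u)=e^{g(u)}e^{-um}$ solves $\zeta'=\zeta w$, where
$$w(u)=e^{um}f(u)e^{-um}=\sum_\alpha\frac{u^\alpha}{\alpha!}(\operatorname{ad}m)^\alpha f(u).$$
Integrating twice,
$$\zeta(1)=1+\int_0^1w+\iint_{u<v}\zeta(u)w(u)w(v)\,du\,dv .$$
The entries of $w$ and $\zeta w$ are sums of components of $f$ times functions with supremum and Lipschitz norms $O(1)$. So the single integral is $O(\cN(f))$ and the double integral is $O(\cN(f)^2)$. The logarithm is a polynomial on unipotent matrices, and therefore
$$g(1)=\log(\zeta(1)e^m)=m+L_m\int_0^1w+O(\cN(f)^2),$$
with a linear map $L_m$ that depends polynomially on $m$. Now apply Taylor's formula to $F$ on the unit ball, which is convex.
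\end{proof}

On $\R$, let $\E_n$ denote averaging over the dyadic intervals of length $2^{-n}$, and let $D_n=\E_{n+1}-\E_n$.

\begin{lemma}\label{square}
Let $\psi$ be supported in $[-1,1]$, with $\|\psi\|_1\le1$ and total variation at most $V$, where $V\ge2$. Put $S_nf(s)=\int\psi(u)(f(s+2^{-n}u)-\E_nf(s))\,du$. Then
\begin{align}
\Big(\sum_n\|S_nf\|_2^2\Big)^{1/2}&\lesssim(\log V)\|f\|_2,\label{sq1}\\
\Big(\sum_n\|D_{n+i}S_nf\|_2^2\Big)^{1/2}&\lesssim_V2^{-|i|/4}\|f\|_2,\qquad i\in\Z.\label{sq2}
\end{align}
\end{lemma}

\begin{proof}
Clearly $\|S_n\|\le2$. If $l<n$, then $S_nD_lf$ vanishes outside the $2^{-n}$-neighborhood of $2^{-l-1}\Z$. Inside it, $S_nD_lf$ is controlled by the two adjacent values of $D_lf$. Thus $\|S_nD_l\|\lesssim2^{(l-n)/2}$. If $l\ge n$, then $\E_nD_lf=0$, and $D_lf$ has a primitive of $L^2$ norm at most $2^{-l}\|D_lf\|_2$. Integration by parts gives $\|S_nD_l\|\le V2^{n-l}$. Writing $f=\sum_lD_lf$, we obtain \eqref{sq1} from Young's inequality for sequences. The adjoint of $S_n$ has the same form as $S_n$, so $\|D_{n+i}S_nD_l\|\lesssim_V2^{-|i|/4}2^{-|n-l|/4}$. This gives \eqref{sq2} in the same way.
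\end{proof}

\begin{proposition}\label{piece}
Let $k$ be admissible, let $\gamma:\R\to\G$ be $1$-Lipschitz, and let $0<\delta\le1$. Let $A\subset\R$ be a compact set with
\begin{equation}\label{bilip}
d(\gamma(s),\gamma(t))\ge\delta|s-t|,\qquad s,t\in A.
\end{equation}
Then $k$ is bounded in $L^2(\gamma(A))$. Moreover, for every finite signed measure $\nu$ on $\G$ and $\lambda>0$,
$$\ha(\{p\in\gamma(A):T_{k,*}\nu(p)>\lambda\})\lesssim_\delta\|\nu\|/\lambda.$$
\end{proposition}

\begin{proof}
Constants may depend on $\delta$. Fix a smooth $\chi$ with $1_{[1,\infty)}\le\chi\le1_{[1/2,\infty)}$, and define
$$\kappa(s,t)=\chi\Big(\frac{d(\gamma(s),\gamma(t))}{\delta|s-t|}\Big)\,k(\gamma(s)^{-1}\gamma(t)),\qquad s\ne t.$$
By \eqref{cz} this is a standard Calder\'on--Zygmund kernel on $\R$. The cutoff equals $1$ on $A\times A$.

\emph{Step 1: the truncations of $\kappa$ are uniformly bounded in $L^2(\R)$.} By the $T(1)$ theorem \cite{DJ}, it suffices to prove
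\begin{equation}\label{test}
\int_I\Big|\int_{\ve<|s-t|<|I|}\kappa(s,t)\,dt\Big|\,ds\lesssim|I|
\end{equation}
for all intervals $I$ and $\ve>0$, and the same for the transpose. Indeed, these estimates give the BMO conditions and weak boundedness, uniformly in $\ve$. The transpose comes from the admissible kernel $k(-p)$, so it needs no separate argument.

Put $U_h(s)=h(\kappa(s,s+h)+\kappa(s,s-h))$. The inner integral in \eqref{test} equals
$$\int_{|I|/2}^{|I|}\ \sum_{n\ge0,\ 2^{-n}r>\ve}U_{2^{-n}r}(s)\,\frac{dr}r.$$
Our hypotheses are invariant under dilations. It is therefore enough to show
\begin{equation}\label{test2}
\Big\|\sum_{n=0}^{n_1}U_{2^{-n}}\Big\|_{L^1(I)}\lesssim1\qquad\text{for all $n_1$, when }|I|\le2.
\end{equation}
We may make $\gamma$ constant on each of the two half-lines outside the $1$-neighborhood of $I$. Then $a=(\pi\gamma)'$ satisfies $\|a\|_\infty\le1$ and $\|a\|_2\lesssim1$.

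Let $h=2^{-n}$. We have $U_h(s)=F_h(g_+(1))+F_h(g_-(1))$, where
$$F_h(p)=\chi(\|p\|/\delta)\,h\,k(\delta_hp),\qquad g_\pm(u)=\delta_{1/h}\big(\gamma(s)^{-1}\gamma(s\pm hu)\big).$$
The functions $F_h$ are bounded in $C^2$ on the unit ball. Apply Lemma \ref{linear} to $g_\pm$ with $m=\pm\E_na(s)$, so that $f$ becomes
$$f_{n,s}^\pm(u)=\pm\big(a(s\pm2^{-n}u)-\E_na(s)\big).$$
The two terms of order zero cancel by \eqref{odd}. For the errors, use Minkowski's inequality and \eqref{sq1} with $\psi=|J|^{-1}1_{\pm J}$, $J\in\mathcal D_i$. This gives
$$\Big(\sum_n\int\cN(f^\pm_{n,s})^2\,ds\Big)^{1/2}\lesssim\sum_{i\ge0}2^{-i/2}(i+1)\|a\|_2\lesssim1 .$$

There remain boundedly many sums $\sum_n\Lambda^{(n)}(\E_na)\,S_na$. In each, the $\Lambda^{(n)}$ are uniformly bounded and Lipschitz, and $S_n$ is as in Lemma \ref{square} with $V=2$. Expand $S_na=\sum_{i\in\Z}D_{n+i}S_na$. The contribution of a fixed $i$ is
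$$\sum_n\Lambda^{(n)}(\E_{n+i}a)\,D_{n+i}S_na+\sum_n\big(\Lambda^{(n)}(\E_na)-\Lambda^{(n)}(\E_{n+i}a)\big)D_{n+i}S_na .$$
The terms of the first sum are orthogonal martingale differences, so its $L^2$ norm is $O(2^{-|i|/4})$ by \eqref{sq2}. Since $\sum_n\|\E_na-\E_{n+i}a\|_2^2\le|i|\,\|a\|_2^2$, Cauchy--Schwarz bounds the $L^1$ norm of the second by $O(|i|^{1/2}2^{-|i|/4})$. Summing over $i$ proves \eqref{test2}.

\emph{Step 2: transfer to $\G$.} The kernels
$$k_\ve(p)=\chi(\|p\|/\ve)k(p),\qquad\kappa_\ve(s,t)=\chi\big(d(\gamma(s),\gamma(t))/\ve\big)\kappa(s,t)$$
satisfy the standard estimates uniformly in $\ve$. The operator $W\sigma(s)=\sup_\ve|\int\kappa_\ve(s,t)\,d\sigma(t)|$ is dominated by the maximal truncation of $\kappa$ plus a multiple of the Hardy--Littlewood maximal operator $\mathcal M$. By Step 1 and the classical theory, $W$ is bounded in $L^2(\R)$ and maps finite measures to $L^{1,\infty}(\R)$. The first assertion follows, because $\gamma|_A$ is bi-Lipschitz.

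For the second we may assume $\nu\ge0$. For $y\in\G$ choose, in a Borel way, $t_y\in A$ with $r_y:=d(y,\gamma(t_y))=\dist(y,\gamma(A))$. Let $\sigma_y$ be the uniform probability measure on $[t_y-r_y,t_y+r_y]$, which is a Dirac mass if $r_y=0$. For $s\in A\setminus\{t_y\}$ put
$$e_y(s)=\sup_\ve\Big|k_\ve(\gamma(s)^{-1}y)-\int\kappa_\ve(s,t)\,d\sigma_y(t)\Big|.$$
If $|s-t_y|>4r_y/\delta$, both terms are within $O(r_y/|s-t_y|^2)$ of $\kappa_\ve(s,t_y)$. Otherwise $e_y(s)\lesssim1/r_y+W\sigma_y(s)$, and $\|W\sigma_y\|_2\lesssim r_y^{-1/2}$. Hence $\int_Ae_y\lesssim1$.

Let $\sigma=\int\sigma_y\,d\nu(y)$. For $s\in A$ we have $\nu(B(\gamma(s),r))\le\sigma([s-3r/\delta,s+3r/\delta])$, so $\mathcal M\sigma(s)$ controls the difference between sharp and smooth truncations. Thus, for almost every $s\in A$,
$$T_{k,*}\nu(\gamma(s))\lesssim\int e_y(s)\,d\nu(y)+W\sigma(s)+\mathcal M\sigma(s).$$
Each term satisfies the required weak type estimate.
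\end{proof}

\begin{proof}[Proof of Theorem \ref{neces}]
Up to an $\ha$-null set, a curve is a countable union of sets $\gamma(A)$ as in Proposition \ref{piece}; see \cite[Lemma 4]{Ki}. This gives the second assertion.

Let $\Gamma$ be a regular curve, $\mu=\ha|_\Gamma$, $x\in\Gamma$ and $r<\frac12\diam\Gamma$. The component of $x$ in $\Gamma\cap\overline B(x,r)$ reaches the boundary of the ball. It thus contains an arc from $x$ to the boundary, of length $L\lesssim r$. Parametrize the arc by arclength as $\gamma:[0,L]\to\Gamma$, and extend $\gamma$ by constants. Put
$$\delta=\frac r{2L},\qquad u(s)=d(x,\gamma(s))-\delta s,\qquad A=\{s\in[0,L]:u(s)=\max_{[0,s]}u\}.$$
Then \eqref{bilip} holds. As $u$ is $2$-Lipschitz and $u(A)\supset[0,r/2]$, we have $|A|\ge r/4$. So $\Gamma\cap\overline B(x,r)$ contains a piece $\gamma(A)$ of measure $\gtrsim r$ on which Proposition \ref{piece} holds with a uniform constant.

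We finish with David's good-$\lambda$ argument. Let $f$ be bounded with compact support, fix $\ve_0>0$, and write $Tf=\sup_{\ve>\ve_0}|T_{k,\ve}(f\mu)|$. This function is lower semicontinuous and belongs to $L^{\mathsf p}(\mu)$. Now $\mathcal M$ denotes the maximal operator of $(\Gamma,\mu)$.

Suppose that $O_\lambda=\{p\in\Gamma:Tf(p)>\lambda\}$ is not all of $\Gamma$. Decompose it into maximal David cubes $Q$, so that $\dist(Q,\Gamma\setminus O_\lambda)\lesssim\diam Q$. Let $B_Q$ be a ball centered on $Q$ whose radius is a large fixed multiple of $\diam Q$. Assume that $\mathcal Mf\le\tau\lambda$ at some point of $Q$. Comparing with a nearby point of $\Gamma\setminus O_\lambda$ by \eqref{cz}, we get
$$T(f1_{\Gamma\setminus B_Q})\le\lambda+C\tau\lambda\ \text{ on }Q,\qquad\|f1_{B_Q}\|_{L^1(\mu)}\lesssim\tau\lambda\mu(Q).$$
If $O_\lambda=\Gamma$, then $\Gamma$ is bounded, and the same holds with $Q=\Gamma\subset B_Q$. Given $\eta>0$, take $\tau$ small. Proposition \ref{piece} then shows that $Tf\le(1+\eta)\lambda$ on at least half of a piece inside $Q$. Therefore
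$$\mu(\{Tf>(1+\eta)\lambda,\ \mathcal Mf\le\tau\lambda\})\le(1-c)\mu(O_\lambda),$$
with $c>0$ independent of $\eta$. Choose $\eta$ so that $(1+\eta)^{\mathsf p}(1-c)<1$, and integrate in $\lambda$. We obtain $\|Tf\|_{\mathsf p}\lesssim\|\mathcal Mf\|_{\mathsf p}\lesssim\|f\|_{\mathsf p}$. Let $\ve_0\to0$ and conclude by density.
\end{proof}

\section{Sufficient conditions}

To treat all groups at once, we introduce a second energy. If $\G$ has a horizontal plane, put
$$\cC\mu(p)=\iint\frac{\Delta(p,q,w)^2}{(\diam\{p,q,w\})^6}\,d\mu(q)\,d\mu(w),\qquad\cC(\mu)=\int\cC\mu\,d\mu,$$
with $0/0=0$. \emph{If $\G$ has no horizontal plane, put $\cC\mu=0$ and $\cC(\mu)=0$.}

\begin{thm}\label{curve}
Let $\mu$ be a finite Borel measure with $\diam\spt\mu\le R$, where $R>0$. Let $\lambda>0$, and suppose that $L=R+\lambda^{-2}\cE(\mu)+\lambda^{-3}\cC(\mu)$ is finite.
\begin{enumerate}
\item[(a)] The points $p$ with $\mu(B(p,r))\ge\lambda r$ for all $0<r\le R$ lie in one curve of length $\lesssim L$.
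\item[(b)] There is a curve $\Gamma$ with $\ha(\Gamma)\lesssim L$ and $\mu(\G\setminus\Gamma)\lesssim\lambda L$.
\end{enumerate}
\end{thm}

We begin with a traveling salesman lemma that also counts gaps. Let $\rho_n=2^{-n}$ and $t_n=20\rho_n$. Let $X_0\subset X_1\subset\cdots$ be nonempty finite subsets of $\G$ with $\diam X_0\le3$ and
\begin{equation}\label{nets}
X_n\text{ is $\rho_n$-separated},\qquad\dist(y,X_n)<4\rho_n\ \text{ for }y\in X_{n+1}.
\end{equation}
Say that $c$ is \emph{between} $a$ and $b$ if $\max\{d(a,c),d(c,b)\}<d(a,b)$. An \emph{$n$-edge} is a pair $e=\{a,b\}$ of distinct points of $X_n$, with no point of $X_n$ between them, such that $|e|:=d(a,b)\le t_n$. By doubling, the number $\deg_nx$ of $n$-edges at $x$ is bounded.

Fix $M\ge100$. For $x\in X_n$ let $Y_n(x)=X_{n+1}\cap B(x,M\rho_n)$, and define
$$\beta_n(x)=\max_{a,b\in Y_n(x)}\omega(a,b)+\max_{a,b,c\in Y_n(x)}\frac{\Delta(a,b,c)}{\rho_n^2},\qquad\sigma_n=\rho_n\sum_{x\in X_n}\beta_n(x)^2 .$$
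By Lemma \ref{chart} and separation, there is a $1$-Lipschitz function $h$, the \emph{chart} of $x$, with
\begin{equation}\label{almost}
d(a,b)\le|h(a)-h(b)|+C_M\beta_n(x)^2\rho_n,\qquad a,b\in Y_n(x).
\end{equation}
Fix $\ve>0$ with $C_M\ve^2\le1/10$, and call $x\in X_n$ \emph{flat} if $\beta_n(x)\le\ve$.

Let $x$ be flat. The error in \eqref{almost} is at most $\rho_n/10$, while $Y_n(x)$ is $\rho_n/2$-separated. So $h$ orders $Y_n(x)$, and betweenness in this order agrees with betweenness as defined above. Consequently, within $B(x,M\rho_n/2)$, the $n$-edges are the pairs of consecutive points of $X_n\cap Y_n(x)$ at distance at most $t_n$. The $(n+1)$-edges there are the pairs of consecutive points of $Y_n(x)$ at distance at most $t_{n+1}$. In particular, $x$ has at most one $n$-edge on each of its two sides. We call a side without an edge \emph{free}. A free side contains no point of $X_n$ within distance $t_n$ of $x$. Let $X_n^*$ be the set of points of $X_n$ that are not flat or have a free side.

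\begin{lemma}\label{tsp}
Let $\Sigma=1+\sum_n\sigma_n<\infty$. Then $\sum_n\rho_n\#X_n^*\lesssim\Sigma$, and $\bigcup_nX_n$ lies in a curve of length $\lesssim\Sigma$. The constants depend on $M$ and $\ve$.
\end{lemma}

\begin{proof}
Let $\mathcal G_n$ be the set of $n$-edges, and let $f_n$ be the number of free sides of flat points of $X_n$. There are $O(\sigma_n/\rho_n)$ nonflat points in $X_n$. Consider
$$\Phi_n=t_n\#X_n-\sum_{e\in\mathcal G_n}(t_n-|e|)=\sum_{e\in\mathcal G_n}|e|+\frac{t_n}2\sum_{x\in X_n}(2-\deg_nx).$$
We claim that
\begin{equation}\label{mono}
\Phi_{n+1}+\rho_nf_n\le\Phi_n+C\sigma_n .
\end{equation}

We form \emph{chains} of two kinds in $X_{n+1}$. An $n$-edge with flat endpoints gives the chain consisting of its endpoints and the points of $X_{n+1}$ between them. A free side of a flat point $a$ gives the chain consisting of $a$ and the points of $X_{n+1}\cap B(a,4\rho_n)$ on that side.

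Distinct chains have no pair of points in common. Indeed, two intersecting chains lie within $40\rho_n$ of one flat point, and can be compared in its chart. There a chain of the first kind fills the interval spanned by its edge. A chain of the second kind occupies one end of a complementary interval of $X_n$ that is not an edge. The chains at the two ends of such an interval are disjoint, since $t_n>8\rho_n$.

Next let $y\in X_{n+1}\setminus X_n$, and suppose that all points of $X_n\cap B(y,30\rho_n)$ are flat. Let $a\in X_n$ be nearest to $y$. Then $d(a,y)<4\rho_n$, and no point of $X_n$ is between $a$ and $y$. Either $y$ is on a free side of $a$, or it is between the endpoints of an edge at $a$. So all but $O(\sigma_n/\rho_n)$ points of $X_{n+1}\setminus X_n$ belong to chains.

List a chain in order as $y_0,\dots,y_m$, with $y_0\in X_n$. Its consecutive pairs at distance at most $t_{n+1}$ are $(n+1)$-edges. By \eqref{almost}, the sum of $t_{n+1}-|e|$ over these edges is
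$$\sum_{i=1}^m\big(t_{n+1}-d(y_{i-1},y_i)\big)_+\ge m\,t_{n+1}-d(y_0,y_m)-C\beta_n(y_0)^2\rho_n .$$
A chain of the first kind has $m-1$ points outside $X_n$. One of the second kind has $m$ such points, and $d(y_0,y_m)\le4\rho_n$. Discarding the other $(n+1)$-edges only increases $\Phi_{n+1}$. Since $t_n-t_{n+1}=10\rho_n$, we get
\begin{align*}
\Phi_{n+1}&\le t_{n+1}\#X_n-\sum_{e\in\mathcal G_n}(t_{n+1}-|e|)+4\rho_nf_n+C\sigma_n\\
&=\Phi_n-10\rho_n(\#X_n-\#\mathcal G_n)+4\rho_nf_n+C\sigma_n .
\end{align*}
Finally, $\#X_n-\#\mathcal G_n=\frac12\sum_x(2-\deg_nx)\ge\frac12f_n-C\sigma_n/\rho_n$. This proves \eqref{mono}.

We have $\Phi_0\lesssim1$ and $\Phi_n\ge\sum_{e\in\mathcal G_n}|e|-C\sigma_n$. Summing \eqref{mono} therefore gives
$$\sup_n\sum_{e\in\mathcal G_n}|e|+\sum_n\rho_n\#X^*_n\lesssim\Sigma .$$

Join each $x\in X_n^*$ by an \emph{$n$-bridge} to every point of $X_n$ within distance $2t_n$. The bridges of all levels have total length $\lesssim\Sigma$. Any $a,b\in X_n$ with $d(a,b)\le2t_n$ are connected by $n$-edges and $n$-bridges. To see this, use induction on $d(a,b)$, which settles the case where a point of $X_n$ is between them. If there is no such point, then either $\{a,b\}$ is an edge, or $a$ is not flat, or $b$ lies on a free side of $a$. In the last two cases $\{a,b\}$ is a bridge.

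Since $t_{n-1}=2t_n$, induction on $n$ and \eqref{nets} show that the $n$-edges and the bridges of levels at most $n$ connect $X_n$. By quasiconvexity, $X_n$ lies in a curve of length $\lesssim\Sigma$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
After dilating and multiplying $\mu$ by a constant, we may assume $R=\lambda=1$. The constants $M$ and $\ve$ will be chosen to depend only on $\G$.

\emph{Random nets.} Suppose that $\spt\mu\supset H_0\supset H_1\supset\cdots$, that $H_0\ne\emptyset$, and that
\begin{equation}\label{heavy}
\mu(B(z,\rho_n))\ge\rho_n\qquad\text{for all }z\in H_n.
\end{equation}
Let $Z_n$ be a maximal $\rho_n$-separated subset of $H_n$. For all $n$ and $z\in Z_n$, choose independent random points $\xi_{n,z}$, distributed according to the normalized restriction of $\mu$ to $B(z,\rho_n)$. Start from $X_{-1}=\emptyset$. Extend $X_{n-1}$ to a maximal $\rho_n$-separated subset $X_n$ of $X_{n-1}\cup\{\xi_{n,z}:z\in Z_n\}$. Then
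\begin{equation}\label{close}
\dist(p,X_n)<3\rho_n\qquad\text{for all }p\in H_n,
\end{equation}
and \eqref{nets} follows because $H_{n+1}\subset H_n$.

By doubling,
$$\sigma_n\lesssim\rho_n\sum\omega(a,b)^2+\rho_n^{-3}\sum\Delta(a,b,c)^2.$$
The sums run over the pairs and triples of points $\xi_{i,z}$, $i\le n+1$, whose mutual distances lie in $[\rho_{n+1},2M\rho_n]$. If $\G$ has no horizontal plane, Lemma \ref{area} lets us omit the second sum. By \eqref{heavy} and bounded overlap, the laws of these random points add up to at most
$$C\sum_{i\le n+1}\rho_i^{-1}\mu\lesssim\rho_n^{-1}\mu.$$
By independence, the expectations of the two terms are thus bounded by constant multiples of
$$\rho_n^{-1}\iint_{d(a,b)\asymp\rho_n}\omega(a,b)^2\,d\mu^2\qquad\text{and}\qquad\rho_n^{-6}\iiint_{\diam\{a,b,c\}\asymp\rho_n}\Delta(a,b,c)^2\,d\mu^3.$$
Summing over $n$, we find an outcome with $\Sigma\lesssim L$, and we fix it. By Lemma \ref{tsp} and \eqref{close}, $\bigcap_nH_n$ lies in a curve $\Gamma$ of length $\lesssim L$. Taking every $H_n$ equal to the set in (a) proves (a).

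\emph{Removing light balls.} For (b), let $\ve_1>0$ be small and put
$$H_{-1}=\{p\in\spt\mu:K\mu(p)+\cC\mu(p)\le\ve_1\}.$$
Then $\mu(\G\setminus H_{-1})\le L/\ve_1$. Given $H_{n-1}$, let $P_n$ be a maximal $\rho_n$-separated subset of $\{p\in H_{n-1}:\mu(B(p,\rho_n))<\rho_n\}$, and set
$$H_n=H_{n-1}\setminus\bigcup_{p\in P_n}B(p,\rho_n).$$
These sets satisfy \eqref{heavy}, and $\#P_0\lesssim1$. If $H_0=\emptyset$, then $\mu(\G)\lesssim L$ and we may take a point for $\Gamma$. Otherwise the curve constructed above satisfies
$$\mu(\G\setminus\Gamma)\le L/\ve_1+\sum_n\rho_n\#P_n .$$
We will show that, for a suitable constant $n_0\ge10$ and $M=100\cdot2^{n_0}$,
\begin{equation}\label{gap}
B(p,27\rho_n)\cap X^*_{n+n_0}\ne\emptyset\qquad\text{for all }n\ge1,\ p\in P_n .
\end{equation}
Then $\#P_n\lesssim\#X^*_{n+n_0}$, and Lemma \ref{tsp} gives (b).

\emph{Proof of \eqref{gap}.} Suppose that it fails for some $p\in P_n$, and write $l=n+n_0$. By \eqref{close} there is $x\in X_{n-1}\subset X_l$ with $d(p,x)<6\rho_n$. Every point of $X_l\cap B(x,21\rho_n)$ is flat at level $l$ and has two $l$-edges. Follow the $l$-edges from $x$ in both directions until they first leave $B(x,20\rho_n)$. The resulting path is monotone in the level $l$ chart of $x$.

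Let $Z$ consist of the vertices of this path that are not in $X_{l-5}$. Two adjacent vertices cannot both be in $X_{l-5}$, because $\rho_{l-5}>t_l$. Hence successive points of $Z$ are at most $2t_l\le\rho_n/10$ apart. The extreme points $u,v$ of $Z$ satisfy $d(u,v)\ge37\rho_n$, while $Z\subset B(p,27\rho_n)$.

Each $y\in Z$ was chosen from a ball $B_y=B(z,\rho_i)$ with $l-4\le i\le l$ and $z\in H_i\subset H_n$. Thus $\mu(B_y)\ge\rho_l$ and $d(z,p)\ge\rho_n$. It follows that
\begin{equation}\label{far}
\rho_n/2\le d(p,q)\le28\rho_n\qquad\text{for all }q\in B_y,\text{ including }q=y.
\end{equation}
Since $K\mu(p)\le\ve_1$, some $q\in B_y$ has $\omega(p,q)^2\lesssim2^{n_0}\ve_1$. By \eqref{omlip},
$$\omega(p,y)\lesssim\eta:=2^{-n_0}+2^{n_0}\ve_1^{1/2}+\ve .$$
We also have $\Delta(p,y,y')\lesssim\eta\rho_n^2$ for $y,y'\in Z$. If $\G$ has no horizontal plane, this follows from Lemma \ref{area} and the flatness of $x$. Otherwise $\cC\mu(p)\le\ve_1$ gives $q\in B_y$ and $q'\in B_{y'}$ with $\Delta(p,q,q')\lesssim2^{n_0}\ve_1^{1/2}\rho_n^2$, and replacing $q,q'$ by $y,y'$ costs $O(\rho_l\rho_n)$. Pairs and triples within $Z$ satisfy the same bounds because $x$ is flat. The constants in this paragraph depend only on $\G$.

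Choose $n_0$ large, and then $\ve$ and $\ve_1$ small. Lemma \ref{chart} now gives a $1$-Lipschitz function $h$ with
$$d(a,b)\le|h(a)-h(b)|+\rho_n/10,\qquad a,b\in Z\cup\{p\}.$$
Then $|h(u)-h(v)|>36\rho_n$, and $h(p)$ is within $27\rho_n$ of both $h(u)$ and $h(v)$. So $h(p)$ lies between these two values, and some $y\in Z$ has $|h(y)-h(p)|\le\rho_n/10$. Hence $d(y,p)\le\rho_n/5$, which contradicts \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
We may assume $R>0$ and $\cE(\mu)<\infty$. Apply Theorem \ref{curve}(b) with $\lambda^2=\cE(\mu)/R$. If $\cE(\mu)=0$, let $\lambda\to0$ and take a limit of the curves.
\end{proof}

\begin{proposition}\label{qual}
Let $\G$ be any Carnot group.
\begin{enumerate}
\item[(a)] A finite Borel measure $\mu$ is rectifiable if $\Theta^*(\mu,\cdot)>0$ and $K\mu+\cC\mu<\infty$ hold $\mu$-almost everywhere.
\item[(b)] Let $E$ be $1$-regular and $\mu=\ha|_E$. If $\cE(\mu|_B)+\cC(\mu|_B)\lesssim r$ for all balls $B$ of radius $r$, then $E$ lies in a regular curve.
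\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\mu$ is not rectifiable, there is a compact set $Z$ with $\mu(Z)>0$ that meets every curve in a $\mu$-null set. After shrinking $Z$, we may assume that $\Theta^*(\mu,\cdot)$ has a positive lower bound on $Z$. By dominated convergence and Egorov's theorem, we may also assume that
$$K(\mu|_{B(p,r)})(p)+\cC(\mu|_{B(p,r)})(p)\to0\quad\text{as }r\to0,\text{ uniformly in }p\in Z.$$
By \eqref{dens}, $\ha(Z)<\infty$, so $\nu=\mu|_Z$ has positive upper density at some point. There are thus $c>0$ and balls $B$ of radii $r\to0$ with $\nu(B)\ge cr$. For these balls $\cE(\nu|_B)+\cC(\nu|_B)=o(\nu(B))$. As $\nu$ vanishes on curves, Theorem \ref{curve}(b) gives
$$\nu(B)\lesssim\lambda r+(\lambda^{-1}+\lambda^{-2})\,o(\nu(B)).$$
This is impossible if $\lambda$ is a small multiple of $c$.

(b) Let $p\in E$ and $r\le\diam E$. Apply Theorem \ref{curve}(a) to $\mu|_{B(p,2r)}$, with $R=4r$ and $\lambda$ a small constant. It shows that $E\cap B(p,r)$ lies in a curve of length $\lesssim r$. In particular $E$ has big pieces of Lipschitz images. By F\"assler and Violo \cite[Theorem 1.4]{FV}, a $1$-regular set with this property in a complete, doubling, quasiconvex metric space lies in a regular curve.
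\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\G$ has no horizontal plane. Necessity in (1) follows from \eqref{dens} and Theorem \ref{neces}, since $K\mu=T_{K,*}\mu$. Sufficiency is Proposition \ref{qual}(a). Part (2) is the case $\mu=\ha|_E$, where the density condition is automatic. If $K$ is bounded in $L^2(\mu)$, then $\cE(\mu|_B)\lesssim\mu(B)$ for every Borel set $B$, by monotone convergence. This gives the last statement of (2). With Proposition \ref{qual}(b) and Theorem \ref{neces}, it also gives (3).

Now let $P$ be a horizontal plane, and let $k\ge0$ be a $-1$-homogeneous kernel satisfying (2) or (3). Testing on horizontal segments shows that $k=0$ on $V_1\setminus\{0\}$. Hence $k(p^{-1}q)=0$ for distinct $p,q\in P$. But $P$ is isometric to $\R^2$ and is a $1$-Lipschitz retract of $\G$. The four-corner Cantor set in $P$ is therefore $1$-regular and purely unrectifiable in $\G$, and it violates both (2) and (3).
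\end{proof}

It remains to control $\cC$ by singular integrals. We adapt the symmetrization of Melnikov and Verdera \cite{MV}.

\begin{lemma}\label{sym}
Let $\mu$ be a finite measure with $\mu(B(p,r))\lesssim r$ for all $p$ and $r$. If $K$ and $\cR$ are bounded in $L^2(\mu)$, then $\cE(\mu)+\cC(\mu)\lesssim\mu(\G)$. The constant depends on the growth constant and the two operator norms.
\end{lemma}

\begin{proof}
We have $\|K\mu\|^2_{L^2(\mu)}\lesssim\mu(\G)$, which bounds $\cE(\mu)$. For measures of linear growth on a separable metric space, $L^2$-boundedness of a Calder\'on--Zygmund operator implies that of its maximal truncation \cite{NTV}. So $G=T_{\cR,*}\mu$ also satisfies $\|G\|_{L^2(\mu)}^2\lesssim\mu(\G)$.

Write $d_{xy}=d(x,y)$ and $\cR_{xy}=(\pi y-\pi x)/d_{xy}^2$. By Heron's formula,
$$\sum_{\rm cyc}|\pi y-\pi z|^2\langle\pi y-\pi x,\pi z-\pi x\rangle=2\Delta(x,y,z)^2.$$
With \eqref{pyth} this becomes
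$$\sum_{\rm cyc}(1-\omega(y,z)^2)\langle\cR_{xy},\cR_{xz}\rangle=\frac{2\Delta(x,y,z)^2}{d_{xy}^2d_{yz}^2d_{xz}^2}\ge\frac{2\Delta(x,y,z)^2}{(\diam\{x,y,z\})^6}.$$
It therefore suffices to bound, uniformly in $\ve>0$,
$$\iint_{d_{yz}>\ve}(1-\omega(y,z)^2)J(y,z)\,d\mu^2,\quad\text{where }J(y,z)=\int_{d_{xy},d_{xz}>\ve}\langle\cR_{xy},\cR_{xz}\rangle\,d\mu(x).$$
We have $\iint J\,d\mu^2=\|T_{\cR,\ve}\mu\|_{L^2(\mu)}^2\lesssim\mu(\G)$. If $d_{yz}\le\ve$, then $|J|\lesssim1/\ve$ by linear growth, so such pairs contribute $O(\mu(\G))$ to this integral.

For the term containing $\omega$, let $r=d_{yz}>\ve$. The points $x$ with $d_{xy},d_{xz}>r/2$ contribute $O(1/r)$ to $J$. If $\ve<d_{xy}\le r/2$, then $d_{xz}>\ve$ and $\cR_{xz}=\cR_{yz}+O(d_{xy}/r^2)$. These points contribute $O((1+G(y))/r)$. The points near $z$ are treated in the same way. Hence
$$\iint_{d_{yz}>\ve}\omega(y,z)^2|J(y,z)|\,d\mu^2\lesssim\int(1+G)\,K\mu\,d\mu\lesssim\mu(\G).\qedhere$$
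\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Necessity follows from Theorem \ref{neces}, and from Proposition \ref{piece} with \cite[Lemma 4]{Ki}. Conversely, boundedness passes to subsets. For $1$-regular $E$, apply Lemma \ref{sym} on balls and use Proposition \ref{qual}(b). If $\ha(E)<\infty$, then by \eqref{dens} almost all of $E$ is covered by the sets
$$\{p\in E:\ha(E\cap B(p,r))\le jr\text{ for all }r>0\},\qquad j=1,2,\dots.$$
On each of them $\ha$ has linear growth, so Lemma \ref{sym} and Proposition \ref{qual}(a) apply.
\end{proof}

\section{Sharpness of the exponent}

Horizontal lifts of zigzags are the usual source of examples in $\He$; see \cite{Ju,CLZ,Zh}. We use angles that are not square summable, and keep the length constant by cutting off the corners. In this section we take $d(p,q)=N(p^{-1}q)$ and $\omega=|z|/N^2$. This affects only constants, and \eqref{omlip} remains valid. Then $K_\alpha=\omega^{\alpha/2}/N$.

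\begin{proof}[Proof of Theorem \ref{example}]
Let $\theta_n=(n+100)^{-1/2}$, and fix a small $c>0$. Generation $0$ is one horizontal segment of length $r_0=1$. Suppose that generation $n$ consists of horizontal segments of length $r_n$. Choose $\ell_n\le c\,\theta_n^3r_n$ with $r_n/\ell_n$ an integer.

After a translation and a rotation, a segment $I$ of generation $n$ is $[0,r_n]\times\{0\}\times\{0\}$. Consider the $\ell_n$-periodic function that vanishes at $0$ and has slopes $\tan\theta_n$, $-\tan\theta_n$, $-\tan\theta_n$, $\tan\theta_n$ on the four quarters of a period. Let $\Gamma_I$ be the horizontal lift of its graph over $[0,r_n]$, starting at $0$. The function has mean zero, so $\Gamma_I$ returns to $I$ after each period. From the segment of $\Gamma_I$ over each quarter, keep the concentric subsegment of length $r_{n+1}=\ell_n/4$. These are the children of $I$. Their total length is $r_n$, and their mutual distances are $\gtrsim\theta_n^2\ell_n$.

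Let $E_I$ be the Hausdorff limit of the generations descending from $I$. It lies within $O(\ell_n)$ of $I$. Since $\ell_{n+1}\le c\,\theta_n^3\ell_n$, the sets $E_J$ of distinct children $J$ of $I$ are also at distance $\gtrsim\theta_n^2\ell_n$. Let $E$ be the whole limit set, and let $\mu$ be the measure on it with $\mu(E_I)=r_n$. A ball centered on $E$ with radius $r\in[r_{n+1},r_n]$ meets boundedly many sets $E_I$ of generation $n$, and the children of each $I$ are evenly spaced along $I$. So the ball has measure $\asymp r$. Thus $E$ is $1$-regular and $\mu\asymp\ha|_E$.

Fix $p\in E$, let $I_n$ be the segment of generation $n$ with $p\in E_{I_n}$, and put $A_n=E_{I_n}\setminus E_{I_{n+1}}$. We claim that
\begin{equation}\label{annuli}
\theta_n^{\alpha/2}\lesssim\int_{A_n}K_\alpha(p^{-1}q)\,d\mu(q)\lesssim\theta_n^{\alpha/2}\log(1/\theta_n).
\end{equation}
For $q\in A_n$, choose $p',q'\in\Gamma_{I_n}$ within $O(\ell_{n+1})$ of $p,q$. The third coordinate $z(p'^{-1}q')$ is the signed area between the graph and its chord. With $t=d(p',q')$, it is $O(\theta_nt\min\{t,\ell_n\})$. Since $d(p,q)\gtrsim\theta_n^2\ell_n$, \eqref{omlip} gives
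$$\omega(p,q)\lesssim\theta_n\min\{1,\ell_n/d(p,q)\}.$$
Summing over dyadic annuli yields the upper bound in \eqref{annuli}.

For the lower bound, consider the period containing $I_{n+1}$. Its first and last children project to parallel lines at distance $\ell_n\sin\theta_n$. One of these children, $J$, projects to a line at distance $\gtrsim\theta_n\ell_n$ from $\pi p$. In particular $J\ne I_{n+1}$. The function $q'\mapsto z(p^{-1}q')$ is affine on $J$, with slope of modulus $\gtrsim\theta_n\ell_n$. So it has modulus $\gtrsim\theta_n\ell_n^2$ on a quarter of $J$. Moving $q'$ by $O(\ell_{n+1})$ changes it by only $O(\ell_n\ell_{n+1})$. Hence $\omega(p,q)\gtrsim\theta_n$ and $d(p,q)\lesssim\ell_n$ on a subset of $E_J$ of measure $\gtrsim\ell_n$. This proves \eqref{annuli}.

If $\alpha>4$, the upper bounds are summable. Then $\sup_{p\in E}\int K_\alpha(p^{-1}q)\,d\mu(q)<\infty$, and $K_\alpha$ is bounded in $L^2(E)$ by Schur's test. If $\alpha=4$, the lower bounds are not summable, so $K\mu=\infty$ everywhere on $E$. By Theorem \ref{neces}, $E$ meets every curve in an $\ha$-null set.
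\end{proof}

\end{document}
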